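\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\renewcommand{\subset}{\subseteq}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Sg}[1]{\mathbb S_{#1}(\mathbb R^g)}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\domlim}{Domlim}
\DeclareMathOperator{\domalg}{Domalg}
\DeclareMathOperator{\domfor}{Domfor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[LMI representations by elementary separation]
{LMI Representations of Free Convex Rational Sets by Elementary Separation}
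\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton and McCullough proved that the positivity set of a symmetric free
rational function, if bounded and convex, is the solution set of a linear
matrix inequality (LMI). Their proof rests on their earlier theorem for
polynomials and on an analysis of the singularities of a minimal realization.
This article gives a short proof that assumes neither. The LMI is obtained by
separating a finite dimensional convex cone from the origin and inducting on
the number of columns of a pencil. The singularities are handled by one Schur
complement. Boundedness is not needed, and the polynomial theorem follows
as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $g$ and freely noncommuting variables
$x=(x_1,\dots,x_g)$. Write $\Sg n$ for the space of $g$-tuples of real
symmetric $n\times n$ matrices and $M_{e\times m}$ for the space of real
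$e\times m$ matrices. An $e\times m$ \df{pencil} is an expression
$\Lambda(x)=\Lambda_0+\sum_{j=1}^g\Lambda_jx_j$ with
$\Lambda_j\in M_{e\times m}$. Its value at $X\in\Sg n$ is
\[
 \Lambda(X)=\sum_{j=0}^g\Lambda_j\otimes X_j ,
\]
where, here and below, $X_0=I_n$. Put
\[
 \fI_\Lambda(n)=\{X\in\Sg n:\Lambda(X)\text{ is injective}\}.
\]
For square $\Lambda$, the sequence $\fI_\Lambda=(\fI_\Lambda(n))_n$ is the
\df{invertibility set} of $\Lambda$. Inclusions between such sequences, and
adjectives such as open and convex, are understood for each $n$ separately.
A tuple $A\in\Sg m$ determines the pencil $L_A(x)=\sum_{j=1}^g A_jx_j$ and the
\df{LMI domain}, or \df{free spectrahedron},
\[
 \cD_{I-L_A}(n)=\{X\in\Sg n: I-L_A(X)\succ0\}.
\]

LMI domains are convex. The main theorem of \cite{HM14} is a converse:
\emph{a bounded convex set defined by a free rational inequality is an LMI
domain.} Our purpose is to prove it by elementary means. Beyond linear algebra
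and calculus, the only result used is the separation of a convex set from a
point in Euclidean space. Subsections \ref{sec:real} and \ref{sec:dom} recall
the setting of \cite{HM14}. The theorem and the two facts behind it are stated
in Subsections \ref{sec:lmi} and \ref{sec:hid}, along with their history.

\subsection{Descriptor realizations}\label{sec:real}
Let $J\in M_{d\times d}$ satisfy $J=J^T$ and $J^2=I$. Let $A\in\Sg d$,
$C\in M_{d\times\ell}$ and $D=D^T\in M_{\ell\times\ell}$. These data give the
\df{symmetric descriptor realization}
\begin{equation}\label{eq:r}
 r(x)=D+C^TP(x)^{-1}C,\qquad P(x)=J-L_A(x),
\end{equation}
whose value at $X\in\fI_P(n)$ is
$D\otimes I+(C\otimes I)^TP(X)^{-1}(C\otimes I)$. For a word
$w=x_{j_1}\cdots x_{j_p}$ of length $|w|=p\ge 0$ and a tuple $B$ of square
matrices, let $B^w=B_{j_1}\cdots B_{j_p}$. The realization is \df{minimal} if
the vectors $(JA)^wJCh$, with $w$ a word and $h\in\RR^\ell$, span $\RR^d$.

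For each $\chi\in\Sg n$ the polynomial $t\mapsto\det P(t\chi)$ is nonzero at
$t=0$. Therefore
\begin{equation}\label{eq:ray}
 t\chi\in\fI_P(n)\quad\text{for all but finitely many }t\in\RR .
\end{equation}
In particular, $\fI_P(n)$ is dense.

\subsection{Two domains}\label{sec:dom}
The \df{limit domain} $\domlim(r,n)$ consists of the $\chi\in\Sg n$ for which
$r(X)$ has a limit as $X\to\chi$ through $\fI_P(n)$. That limit is denoted
$r(\chi)$. The \df{algebraic domain} $\domalg(r,n)$ consists of the points at
which some rational expression equivalent to $r$ can be evaluated; the details
are in Section \ref{sec:rat}. Each domain has its own positivity set. The first
is
\[
 \fP_r(n)=\{X\in\domlim(r,n): r(X)\succ0\}.
\]
The second, $\cD_r(n)$, is the component of $0$ in
$\{X\in\domalg(r,n):r(X)\succ0\}$.

\subsection{LMI representations}\label{sec:lmi}
The following is \cite[Theorem 1.2]{HM14}, with the boundedness hypothesis
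deleted and the size of the LMI specified.

\begin{theorem}\label{thm:main}
Let $r$ be a minimal symmetric descriptor realization \eqref{eq:r} with
$r(0)\succ0$.
\begin{itemize}
\item[(lim)] If $\fP_r$ is convex, then $\fP_r=\cD_{I-L_\bA}$ for some
 $\bA\in\Sg{2d+\ell}$.
\item[(alg)] If $\cD_r$ is convex, then $\cD_r=\cD_{I-L_\bA}$ for some
 $\bA\in\Sg{2d+\ell}$.
\end{itemize}
\end{theorem}

Call a sequence of sets $\cD(n)\subset\Sg n$ \df{matrix convex} if it is closed
under direct sums and under the \df{compressions}
$X\mapsto U^TXU=(U^TX_1U,\dots,U^TX_gU)$, where $U^TU=I$. The LMI in Theorem
\ref{thm:main} comes from the next result, whose proof takes about a page.

\begin{theorem}\label{thm:sep}
Let $\cD$ be open and matrix convex, with $0\in\cD(n)$ for all $n$. If
$\Lambda$ is an $e\times m$ pencil and $\cD\subset\fI_\Lambda$, then there is
an $\bA\in\Sg m$ such that
\[
 \cD\subset\cD_{I-L_\bA}\subset\fI_\Lambda .
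\]
\end{theorem}

\begin{remark}\label{rem:history}
In \cite{HM14} the LMI is supplied by the polynomial theorem of \cite{HM12}.
That theorem is proved by separating individual boundary points with a refined
Effros--Winkler theorem \cite{EW} and then showing that finitely many
separating pencils suffice. Kriel \cite{Kr} gave another proof of the
finiteness step, using real algebraic geometry. The survey \cite{V24} describes
both, and removes the boundedness hypothesis for polynomials by combining
\cite{HM12} with \cite{HKMV}. Theorem \ref{thm:sep} deals with all singular
points of $\Lambda$ at once. No boundary analysis is needed, and finiteness
is just an induction on $m$.
\end{remark}

\begin{remark}\label{rem:credit}
The form of that induction is borrowed. One multiplies $\Lambda$ by a constant
matrix so that its symmetric part is positive semidefinite, and then restricts
to a kernel. Klep, Pascoe and Vol\v ci\v c \cite{KPV} did this for pencils of
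full rank at all symmetric tuples, and Vol\v ci\v c \cite{V19} for stable
pencils. The closest result is the Nichtsingul\"arstellensatz of Helton, Klep,
McCullough and Vol\v ci\v c \cite{HKMV}, which treats pencils of full rank on
a set already known to be an LMI domain. What is added here is that the
multiplier exists for every open matrix convex set containing $0$, by direct
separation and without sums of squares. The induction can then be used to
\emph{construct} the LMI. Compressing to the span of the components of a kernel
vector is a device of \cite{HM12} (see also \cite{Kr}), and sums of matrices
$VX_jV^T$ are familiar from \cite{EW,HKM}.
\end{remark}

\subsection{Hidden singularities}\label{sec:hid}
A point $\chi\in\domlim(r,n)$ at which $P(\chi)$ is singular is a
\df{hidden singularity}. It is \df{well hidden} if, for every $k$ and
$K\in\Sg k$, the tuple $\chi\oplus\rho K$ lies in $\domlim(r,n+k)$ for all
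$\rho$ near $0$. The next two statements are Theorems 1.4 and 1.5 of
\cite{HM14}. Both are proved again below.

\begin{theorem}\label{thm:well}
A minimal symmetric descriptor realization has no well hidden singularities.
\end{theorem}

\begin{corollary}\label{cor:hidden}
Let $r$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(lim)] If $\fP_r$ is convex, then $\fP_r\subset\fI_P$.
\item[(alg)] $\domalg(r,n)=\fI_P(n)$ for every $n$.
\end{itemize}
\end{corollary}

\begin{remark}
Our proof of Theorem \ref{thm:well} keeps the basic idea of \cite{HM14}, which
is to couple $\chi$ to an auxiliary tuple $K$ through a small off-diagonal
block. Normalizing $P(X)^{-1}$ by its norm eliminates the pole orders and the
nested Schur complements used there. A single $K$, built from paths, replaces
the Fock space computation. The passage to Corollary \ref{cor:hidden} follows
\cite[Proposition 7.1]{HM14}. For item (alg) in nonsymmetric variables, see
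\cite{KVV,V17}.
\end{remark}

\subsection{Reader's guide}
Section \ref{sec:pre} fixes conventions and constructs the tuple $K$. Theorem
\ref{thm:well} is proved in Section \ref{sec:well} and Corollary
\ref{cor:hidden} in Section \ref{sec:rat}. Section \ref{sec:rep} begins with
the proof of Theorem \ref{thm:sep}, which needs only Subsection
\ref{sec:conv}, and ends with that of Theorem \ref{thm:main}.

\section{Preliminaries: block matrices and a path construction}\label{sec:pre}

\subsection{Tensors and block matrices}\label{sec:conv}
The rule $u\otimes a\mapsto ua^T$ identifies a vector
$v\in\RR^m\otimes\RR^n$ with a matrix $V\in M_{m\times n}$, the
\df{matrix of $v$}. The matrix of $(B\otimes Y)v$ is $BVY^T$, and the inner
product becomes $\langle v,v'\rangle=\tr(V^TV')$. We also identify
$\RR^m\otimes(\RR^n\oplus\RR^k)$ with
$(\RR^m\otimes\RR^n)\oplus(\RR^m\otimes\RR^k)$, so that pencils and
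realizations respect direct sums.

If $\Phi$ is invertible, then the square matrix
$\left(\begin{smallmatrix}\Phi&\Gamma\\ \Gamma'&\Psi\end{smallmatrix}\right)$
is invertible exactly when the \df{Schur complement}
$\Sigma=\Psi-\Gamma'\Phi^{-1}\Gamma$ is. The lower right block of its inverse
is then $\Sigma^{-1}$.

\subsection{A path construction}
Minimality enters only through the following lemma.

\begin{lemma}\label{lem:path}
If $r$ is minimal, then there are $k$, $K\in\Sg k$ and
$b\in\RR^\ell\otimes\RR^k$ such that, for all small $\rho>0$, the matrix of
the vector $P(\rho K)^{-1}(C\otimes I)b$ has rank $d$.
\end{lemma}

\begin{proof}
Given a word $w=x_{j_1}\cdots x_{j_p}$, let $e_0,\dots,e_p$ be the standard
basis of $\RR^{p+1}$ and define $E\in\Sg{p+1}$ by
\[
 E_j=\sum_{i\,:\,j_i=j}\bigl(e_{i-1}e_i^T+e_ie_{i-1}^T\bigr).
\]
Thus $E_j$ is the adjacency matrix of the edges labeled $j$ in a path that
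spells $w$. There is only one walk from $0$ to $p$ with at most $p$ steps.
Hence, for $|w'|\le p$, the number $e_0^TE^{w'}e_p$ is $1$ if $w'=w$ and $0$
otherwise. For small $\rho$ we have the Neumann series
$P(\rho E)^{-1}=\sum_{w'}\rho^{|w'|}(JA)^{w'}J\otimes E^{w'}$. So, for
$h\in\RR^\ell$, the column indexed by $0$ in the matrix of
$P(\rho E)^{-1}(Ch\otimes e_p)$ is
\[
 \rho^{p}\bigl((JA)^wJCh+O(\rho)\bigr).
\]
By minimality, choose $d$ pairs $(w,h)$ whose vectors $(JA)^wJCh$ form a basis
of $\RR^d$. Let $K$ be the direct sum of the corresponding tuples $E$, and $b$
the direct sum of the corresponding vectors $h\otimes e_p$. The $d$ columns just
computed all occur in the matrix of $P(\rho K)^{-1}(C\otimes I)b$, and they are
independent for small $\rho>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:well}}\label{sec:well}

Suppose $\chi\in\Sg n$ is a well hidden singularity. By \eqref{eq:ray} there
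is a sequence $X^{(i)}\to\chi$ in $\fI_P(n)$. Since $P(\chi)$ is singular,
$\epsilon_i=\|P(X^{(i)})^{-1}\|^{-1}$ tends to $0$. After passing to a
subsequence,
\[
 \epsilon_iP(X^{(i)})^{-1}\to M,\qquad M=M^T,\qquad \|M\|=1 .
\]
Moreover $P(\chi)M=MP(\chi)=\lim\epsilon_iI=0$. Because
$L_A(\chi)=J\otimes I-P(\chi)$, it follows that
\begin{equation}\label{eq:M}
 L_A(\chi)ML_A(\chi)=(J\otimes I)M(J\otimes I)\ne0 .
\end{equation}
We will contradict \eqref{eq:M}.

Take $K$ and $b$ from Lemma \ref{lem:path} and put $c=(C\otimes I)b$. Replacing
$K$ by a small positive multiple, we may assume that
$\chi\oplus K\in\domlim(r,n+k)$, that $P(K)$ is invertible, and that the matrix
$V$ of $v=P(K)^{-1}c$ has rank $d$.

Let $z\in\RR^d\otimes\RR^n$ be arbitrary. As $V$ has rank $d$, there is a
$G\in M_{n\times k}$ for which $VG^T$ is the matrix of $z$; that is,
$(I\otimes G)v=z$. Set
\[
 H_j=\chi_jG,\qquad
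 \Gamma=\sum_{j=1}^gA_j\otimes H_j=L_A(\chi)(I\otimes G),\qquad
 N=\Gamma^TM\Gamma .
\]
For $\tau\ge0$ small enough that $P(K)-\tau N$ is invertible, consider the
symmetric tuples
\[
 Y^{(i)}=\begin{pmatrix}X^{(i)}&\sqrt{\tau\epsilon_i}\,H\\
 \sqrt{\tau\epsilon_i}\,H^T&K\end{pmatrix}\longrightarrow\chi\oplus K .
\]
The Schur complement of $P(X^{(i)})$ in $P(Y^{(i)})$ is
\[
 \Sigma_i=P(K)-\tau\,\Gamma^T\bigl(\epsilon_iP(X^{(i)})^{-1}\bigr)\Gamma
 \longrightarrow P(K)-\tau N .
\]
Thus $Y^{(i)}\in\fI_P(n+k)$ for large $i$, and
\[
 (0\oplus b)^Tr(Y^{(i)})(0\oplus b)=b^T(D\otimes I)b+c^T\Sigma_i^{-1}c .
\]
The left side converges to $(0\oplus b)^Tr(\chi\oplus K)(0\oplus b)$, which
does not involve $\tau$. Hence $c^T(P(K)-\tau N)^{-1}c$ is constant for small
$\tau\ge0$. Differentiating at $\tau=0$ gives
\[
 0=v^TNv=z^TL_A(\chi)ML_A(\chi)z .
\]
Since $z$ is arbitrary, the symmetric matrix $L_A(\chi)ML_A(\chi)$ is zero,
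contrary to \eqref{eq:M}. \qed

\section{Rational expressions and their domains}\label{sec:rat}

A \df{rational expression} (analytic at $0$) is built from matrix-valued free
polynomials by sums, products and inverses, an inverse being allowed only when
the value at $0$ is invertible. The \df{formal domain} $\domfor(s,n)$ of an
expression $s$ is the set of $X\in\Sg n$ at which all the inverses in $s$
exist. By induction on the construction of $s$, its formal domain is open,
contains $0$ and is closed under direct sums, and $s$ is continuous there.
Two expressions are \df{equivalent} if they agree wherever both are defined.
The algebraic domain of $r$ is the union of the formal domains of the
expressions equivalent to $r$. It contains $\domfor(r,n)=\fI_P(n)$.

\begin{proof}[Proof of Corollary \ref{cor:hidden}]
Let $\chi\in\fP_r(n)$ in case (lim), and let $\chi\in\domalg(r,n)$ in case
(alg). By Theorem \ref{thm:well} it is enough to check that $\chi$ lies in the
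limit domain and that, for each $K\in\Sg k$, so does $\chi\oplus\rho K$ for
$\rho$ near $0$.

(lim) The point $\chi$ is in the limit domain by definition. By \eqref{eq:ray}
and $r(\chi)\succ0$, there is a $\delta>0$ such that $P$ is invertible and $r$
is positive definite at both points $(1\pm\delta)\chi$. The same is true at
$\rho K$ for $\rho$ near $0$, since $r(0)\succ0$. So both tuples
$(1\pm\delta)\chi\oplus\rho K$ lie in $\fP_r(n+k)$. By convexity their midpoint
$\chi\oplus\rho K$ lies in $\fP_r(n+k)\subset\domlim(r,n+k)$.

(alg) Choose $s$ equivalent to $r$ with $\chi\in\domfor(s,n)$. The formal
domain of $s$ is open, $s$ is continuous on it, and $s=r$ on its intersection
with $\fI_P$. It is therefore contained in the limit domain of $r$. It contains
$\chi$, and it contains $\chi\oplus\rho K$ for $\rho$ near $0$.
\end{proof}

\section{LMI representations}\label{sec:rep}

We use the following form of the separation theorem \cite[Theorem 11.3]{R}.
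\emph{If $\cC$ is a nonempty convex subset of a finite dimensional real vector
space and $0\notin\cC$, then some linear functional is nonnegative on $\cC$ and
not identically zero on $\cC$.} The set $\cC$ need not be closed.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
We induct on $m$, the case $m=0$ being vacuous. For $m\ge1$ let
\[
 \cC=\Bigl\{\sum_{j=0}^g\Lambda_jVX_jV^T:\ n\ge1,\ X\in\cD(n),\
 0\ne V\in M_{m\times n}\Bigr\}\subset M_{e\times m}.
\]

\emph{Step 1: $\cC$ is convex and $0\notin\cC$.}
Scaling $V$ shows that $\cC$ is closed under positive multiples. The elements
given by $(X,V)$ and $(X',V')$ add up to the element given by
$\bigl(X\oplus X',\begin{pmatrix}V&V'\end{pmatrix}\bigr)$. So $\cC$ is convex.

Given $(X,V)$, write $V=WU^T$, where $U^TU=I$ and $W$ is injective. (Take the
columns of $U$ to be an orthonormal basis of the range of $V^T$, and $W=VU$.)
The compression $Y=U^TXU$ belongs to $\cD$, and
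\[
 \sum_{j=0}^g\Lambda_jVX_jV^T=\Bigl(\sum_{j=0}^g\Lambda_jWY_j\Bigr)W^T .
\]
The factor in parentheses is the matrix of $\Lambda(Y)w$, where $w\neq0$ is the
vector with matrix $W$. It is nonzero because $\Lambda(Y)$ is injective. Since
$W^T$ is surjective, the product is nonzero as well.

\emph{Step 2: separation yields an LMI.}
Choose $Q\in M_{e\times m}$ so that $Z\mapsto\tr(Q^TZ)$ is nonnegative and not
identically zero on $\cC$. Let $S$ be the $m\times m$ pencil with the symmetric
coefficients $S_j=\frac12(Q^T\Lambda_j+\Lambda_j^TQ)$. For every $X\in\Sg n$
and every $v\in\RR^m\otimes\RR^n$ with matrix $V$,
\begin{equation}\label{eq:S}
 \langle S(X)v,v\rangle=\langle\Lambda(X)v,(Q\otimes I)v\rangle
 =\tr\Bigl(Q^T\sum_{j=0}^g\Lambda_jVX_jV^T\Bigr).
\end{equation}
Hence $S$ is not the zero pencil, and $S(X)\succeq0$ for all $X\in\cD$.

As $\cD(1)$ is a neighborhood of $0$, there is an $\epsilon>0$ with
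$S_0\pm\epsilon S_j\succeq0$ for $1\le j\le g$. It follows that $S_0\succeq0$
and $\ker S_0\subset\ker S_j$. In particular, the rank $q$ of $S_0$ is at least
$1$. So there are an invertible $T\in M_{m\times m}$ and a tuple $B\in\Sg q$
with
\[
 T^TS(x)T=\bigl(I_q-L_B(x)\bigr)\oplus0_{m-q}.
\]
Replacing $\Lambda$, $Q$ and $S$ by $\Lambda T$, $QT$ and $T^TST$ preserves
$\fI_\Lambda$ and \eqref{eq:S}, so we may assume $T=I$. If $X\in\cD(n)$, then
$tX\in\cD(n)$ for some $t>1$, whence $L_B(X)\preceq t^{-1}I\prec I$. Thus
$\cD\subset\cD_{I-L_B}$.

\emph{Step 3: induction.}
Let $\Lambda'$ consist of the last $m-q$ columns of $\Lambda$. It is injective
on $\cD$, so the induction hypothesis gives $B'\in\Sg{m-q}$ with
$\cD\subset\cD_{I-L_{B'}}\subset\fI_{\Lambda'}$. Put $\bA=B\oplus B'$. Then
$\cD\subset\cD_{I-L_\bA}$.

Finally, suppose $X\in\cD_{I-L_\bA}(n)$ and $\Lambda(X)v=0$. Split
$v=v_1\oplus v_2$ according to $\RR^m=\RR^q\oplus\RR^{m-q}$. By \eqref{eq:S},
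\[
 0=\langle S(X)v,v\rangle=\langle(I-L_B(X))v_1,v_1\rangle ,
\]
so $v_1=0$. Then $\Lambda'(X)v_2=0$, so $v_2=0$. Hence
$X\in\fI_\Lambda(n)$.
\end{proof}

For a square pencil $\Lambda$ with $\Lambda_0$ invertible, let
$\fI^\circ_\Lambda(n)$ be the component of $0$ in $\fI_\Lambda(n)$.

\begin{corollary}\label{cor:pencil}
Let $\Lambda$ be an $m\times m$ pencil with $\Lambda_0$ invertible. If
$\fI_\Lambda^\circ$ is convex, then $\fI_\Lambda^\circ=\cD_{I-L_\bA}$ for some
$\bA\in\Sg m$.
\end{corollary}

\begin{proof}
The sets $\cD(n)=\fI^\circ_\Lambda(n)$ are open and contain $0$. We check that
$\cD$ is matrix convex by the usual averaging argument (cf.\ \cite{HM12}). By
convexity, $X\in\cD(n)$ if and only if $\Lambda(tX)$ is invertible for all
$0\le t\le1$. So $\cD$ is invariant under orthogonal conjugation, and
$Y\oplus Y'$ is in $\cD$ if and only if $Y$ and $Y'$ both are. Now let $Y$ be a
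compression of $X\in\cD(n)$ to a proper subspace. Then $X$ is orthogonally
conjugate to each of two tuples of the form
\[
 \begin{pmatrix}Y&H\\H^T&Y'\end{pmatrix},\qquad
 \begin{pmatrix}Y&-H\\-H^T&Y'\end{pmatrix}.
\]
Their midpoint $Y\oplus Y'$ is in $\cD$, and hence so is $Y$.

Theorem \ref{thm:sep} now gives
$\cD\subset\cD_{I-L_\bA}\subset\fI_\Lambda$. Each $\cD_{I-L_\bA}(n)$ is
connected and contains $0$, so it is contained in $\cD(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the square pencil of size $2d+\ell$
\[
 \Lambda(x)=P(x)\oplus\begin{pmatrix}P(x)&C\\C^T&-D\end{pmatrix}.
\]
For $X\in\fI_P(n)$, the Schur complement of $P(X)$ in the second summand is
$-r(X)$. Thus
\[
 \fI_\Lambda(n)=\{X\in\fI_P(n): r(X)\text{ is invertible}\}.
\]
The subset $\Omega(n)=\{X\in\fI_P(n):r(X)\succ0\}$ contains $0$ and is both
open and closed in $\fI_\Lambda(n)$. So the component of $0$ in $\Omega(n)$ is
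$\fI^\circ_\Lambda(n)$.

In case (alg), Corollary \ref{cor:hidden} shows that this component is
$\cD_r(n)$. In case (lim), it shows that $\fP_r(n)=\Omega(n)$; being convex,
this set is connected and so equals $\fI^\circ_\Lambda(n)$. In either case the
set in question is $\fI^\circ_\Lambda$ and is convex, and Corollary
\ref{cor:pencil} applies.
\end{proof}

\begin{remark}
The polynomial theorem of \cite{HM12} also follows. Let $p$ be a square
matrix-valued free polynomial with $p(0)$ invertible. Higman's linearization
trick replaces $a+bc$ by
$\left(\begin{smallmatrix}a&b\\-c&I\end{smallmatrix}\right)$, which is
invertible at the same tuples. Finitely many such replacements turn $p$ into a
square pencil with the same invertibility set. By Corollary \ref{cor:pencil},
the component of $0$ in that set is an LMI domain whenever it is convex.
\end{remark}

\end{document}
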